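\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Optimal constants in estimates for the number of negative eigenvalues of two dimensional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension two, the substitutes for the Cwikel-Lieb-Rozenblum inequality involve a logarithmically weighted $L^1$ norm and an $L\log L$ norm of the potential. For non-radial potentials their best constants have not been known. We prove an estimate in which both norms enter with the optimal constants. It holds for potentials generated by any Ahlfors regular measure of dimension $\alpha\in(0,2]$ on the plane, and it has a counterpart on a Neumann strip. Like Bargmann's bound, it is attained in the limit for every number of eigenvalues. It follows that the 2003 conjecture of Chadan, Khuri, Martin and Wu is false as stated, and we find all values of its two logarithmic constants for which an estimate of the conjectured form is true.
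\end{abstract}

\section{Introduction}

\subsection{Background}
Let $N_-(V)$ be the number of negative eigenvalues of $-\Delta-V$, $V\ge0$, on $L^2(\R^d)$. For $d\ge3$ it is controlled by $\int V^{d/2}dx$, by the Cwikel-Lieb-Rozenblum inequality. For $d=1$ one has the Bargmann bound $N_-(V)\le 1+\int|x|V\,dx$ (see \cite{Bar,CKMW}). This bound is best possible in a strong sense: for each $n$ there are potentials with $n+1$ eigenvalues for which the right-hand side is arbitrarily close to $n+1$. We look for a bound with the same property for $d=2$.

Let $V_*$ be the non-increasing spherical rearrangement of $V$. N.N. Khuri, A. Martin and T.T. Wu \cite{KMW} proposed the estimate
\begin{equation}\label{KMW}
N_-(V)\le 1+c_1\int_{\R^2}V_*(|x|)\ln_+\frac1{|x|}\,dx+c_2\int_{\R^2}V\ln_+|x|\,dx+c_3\int_{\R^2}V\,dx .
\end{equation}
Together with K. Chadan, they made the more precise conjecture \cite[(45)]{CKMW} that
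\begin{equation}\label{CKMW}
N_-(V)\le 1+d_1\int_{\R^2}V_*(|x|)\ln_+\frac1{|x|}\,dx+d_2\int_{\R^2}V\ln|x|\,dx+d_3\int_{\R^2}V\,dx
\end{equation}
holds with
\begin{equation}\label{values}
2\pi d_1=2,\qquad 2\pi d_2=1,\qquad 2\pi d_3=2/\sqrt3 .
\end{equation}
E. Shargorodsky \cite{Sh} proved \eqref{KMW} with some constants. He asked what the best ones are, and left \eqref{CKMW}--\eqref{values} open. M. Karuhanga \cite{Kar} extended the estimates of \cite{Sh} to potentials $V\mu$, where $\mu$ is an Ahlfors regular measure, and to a strip.

We show that there is an absolute constant $C$ such that
\begin{equation}\label{intro}
N_-(V)\le 1+\frac1{2\pi}\int_{\R^2}V_*(|x|)\ln_+\frac1{|x|}\,dx+\frac1\pi\int_{\R^2}V\ln_+|x|\,dx+C\int_{\R^2}V\,dx ,
\end{equation}
and that neither $\frac1{2\pi}$ nor $\frac1\pi$ can be lowered, whatever $C$ is. The conjecture \eqref{CKMW}--\eqref{values} turns out to be false. It becomes true with $2\pi d_1=3$, $2\pi d_2=2$ and a suitable $d_3$, and these are the least possible values of $d_1$ and $d_2$. We obtain \eqref{intro} as a special case of a sharp estimate for the singular potentials of \cite{Kar}. We do not determine the best value of the constant in front of $\int V$.

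\subsection{Structure of the paper}
Section \ref{s2} reviews earlier work and proves an estimate for operators with logarithmic kernels, which contains most of the work. In Section \ref{s3} we state and prove the main result and show that it is optimal. Section \ref{s4} deals with the strip. An elementary covering property is verified in the Appendix.

\subsection{Index of quadratic forms}
All functions are real valued. For a Radon measure $\mu$ on $\R^2$ and $0\le V\in L^1_{\rm loc}(\mu)$, put
$$
\mathcal E_{V\mu}[u]:=\int_{\R^2}|\nabla u|^2dx-\int_{\R^2}Vu^2\,d\mu,\qquad u\in C_0^\infty(\R^2).
$$
The index $N_-(\mathcal E)$ of a form $\mathcal E$ is the supremum of the dimensions of the subspaces on which it is negative definite. If $\mathcal E_{V\mu}$ is closable and bounded below, then $N_-(\mathcal E_{V\mu})$ is the dimension of the negative spectral subspace of the corresponding operator $-\Delta-V\mu$. The index does not change if compactly supported Lipschitz functions are admitted.

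For a compact self-adjoint operator $K$ we write $K[f]:=\langle Kf,f\rangle$, and $n_+(K)$ is the number of its eigenvalues greater than $1$. The symbol $1_E$ stands for the indicator of $E$ and for multiplication by it. We write $\|\nu\|$ for the total mass of a measure $\nu$.

\subsection{The approach to the problem}
By the Birman-Schwinger principle, one has to estimate $n_+(K)$ for an operator $K$ with a logarithmic kernel. We cut the kernel off at a short distance that depends on the point, as in the methods of M. Cwikel \cite{Cw} and M. Rumin \cite{Ru}. The trace then becomes finite and has the right leading coefficients. However, it exceeds the desired bound by the integral of $V$ against an iterated logarithm. The excess is really present in the trace. For $n$ evenly spread critical wells, the interaction between the wells adds a multiple of $\|V\|_1\ln n$ to the trace without creating further eigenvalues.

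The main step, Proposition \ref{core}, is a lower bound for $\Tr K-n_+(K)$ which cancels this excess. We split the potential into cells, in the spirit of the Birman-Solomyak method (see \cite{Sol}), using a random dyadic grid (cf. \cite{NTV}). We then show that most cells either push an eigenvalue above $1$ or leave one below $1$, by a sufficient amount in total.

\section{Review of known results and auxiliary results}\label{s2}

\subsection{Review of known results}
Semi-classical estimates in terms of $L\log L$ norms go back to M. Solomyak \cite{Sol}. Further estimates on the plane are due to M.Sh. Birman and A. Laptev \cite{BL}, A. Laptev and M. Solomyak \cite{LS}, S. Molchanov and B. Vainberg \cite{MV}, A. Grigor'yan and N. Nadirashvili \cite{GN}, and E. Shargorodsky \cite{Sh}. R.L. Frank and A. Laptev \cite{FL} treated domains. For Ahlfors regular measures, the closest earlier results are those of M. Karuhanga \cite{Kar} and of M. Karuhanga and E. Shargorodsky \cite{KS}. They have the form
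$$
N_-(\mathcal E_{V\mu})\le1+4\sum_{G_n>1/4}\sqrt{G_n}+C\sum_{\mathcal D_n>c}\mathcal D_n ,
$$
where $G_n$ are integrals of $V|\ln|x||$ and $\mathcal D_n$ are $L\log L$ norms of $V$ over two families of annuli. Operators of higher order are considered in \cite{RS,NR}. Several of these bounds are finite for more potentials than \eqref{KMW} is, but none of them gives the best constants in \eqref{KMW}.

Sharp constants have been available under radial symmetry. Combining Bargmann's bound with the inequality of D. Hundertmark, E.H. Lieb and L.E. Thomas \cite{HLT}, the authors of \cite{CKMW} proved that
\begin{equation}\label{radial}
N_-(V)\le1+\frac1{2\pi}\int_{\R^2}V\,|\ln|x||\,dx+\frac1{\sqrt3\,\pi}\int_{\R^2}V\,dx\quad\text{if }V(x)=V(|x|).
\end{equation}
This is the origin of \eqref{values}. For the lowest eigenvalue on a bounded domain, the sharp local constant is related by duality to J. Moser's inequality \cite{Mo} and to its trace version due to A. Cianchi \cite{Ci}.

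\subsection{Auxiliary results}
Fix $\alpha\in(0,2]$. In this subsection $\Sigma\subset\R^3$ is a bounded Borel set with the following property, which is invariant under dilations.
\begin{itemize}
\item[(P)] If the open balls $B(x_i,r_i)$ are pairwise disjoint, are centred in $\Sigma$ and lie in a ball of radius $s$, then $\sum r_i^\alpha\le\varkappa s^\alpha$.
\end{itemize}
The letter $C$ denotes constants depending only on $\alpha$ and $\varkappa$.

For $t\in\R$, let $\mathfrak m_t$ be the measure on the set of all cubes $Q\subset\R^3$ of side $e^{-t}$ which is invariant under rigid motions and gives measure $1$ to the cubes containing a given point. The measure of the cubes containing both $x$ and $y$ is $\chi(e^t|x-y|)$, where
$$
0\le\chi\le1,\qquad 1-\chi(r)\le\sqrt3\,r,\qquad \chi(r)=0\ \text{ for }r\ge\sqrt3 .
$$
Thus $\int_{-T}^\infty\chi(e^tr)\,dt=\ln\frac1r+T+{\rm const}+O(re^{-T})$. Consequently, if $q$ is a compactly supported signed measure of total mass zero and $|q|$ has finite logarithmic energy, then
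\begin{equation}\label{rep}
I(q):=\iint\ln\frac1{|x-y|}\,dq(x)dq(y)=\int_{-\infty}^\infty\int q(Q)^2\,d\mathfrak m_t(Q)\,dt .
\end{equation}

Let $\nu$ be a finite measure on $\Sigma$ and let $L\ge0$ be a bounded Borel function on $\Sigma$. Define a non-negative operator on $L^2(\nu)$ by
$$
K_L[f]:=\int_0^\infty\int\Big(\int_{Q\cap\{L\ge t\}}f\,d\nu\Big)^2d\mathfrak m_t(Q)\,dt .
$$
Its trace is $\int L\,d\nu$, and its kernel $g$ satisfies
\begin{equation}\label{ker}
0\le g(x,y)\le L(x),\qquad\Big|g(x,y)-\min\Big\{L(x),L(y),\ln_+\frac1{|x-y|}\Big\}\Big|\le2 .
\end{equation}

The first lemma says that the matrix of $K_L$ on a family of small sets cannot be close to the identity, whatever its diagonal is.

\begin{lemma}\label{cells}
Let $c,s\in(0,1]$ and $b>0$. Let $E_i$ be finitely many pairwise disjoint Borel subsets of $\Sigma$ with $m_i:=\nu(E_i)>0$, whose union is covered by $n$ balls of radius $s$. Suppose that the numbers $\rho_i:=s(m_i/b)^{1/\alpha}$ satisfy
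\begin{equation}\label{hyp}
\diam E_i\le\rho_i\le s^2,\qquad L\ge\ln(1/\rho_i)\ \text{ on }E_i .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of the functions $1_{E_i}$. Then there is a self-adjoint operator $X$ such that $-c\Pi\le X\le\Pi$ and
$$
\Tr X(K_L-1)\ge\sum_im_i\ln\frac1{\rho_i}-C\Big(\sum_im_i+nb\Big).
$$
Here $C$ may also depend on $c$.
\end{lemma}

\begin{proof}
Let $g_{ip}$ be the mean value of $g$ over $E_i\times E_p$, and define $\tau_i$ by
\begin{equation}\label{tau}
g_{ii}-1/m_i=\ln(1/\rho_i)-\tau_i .
\end{equation}
The form of $K_L-1$ takes the value $m_i(\ln(1/\rho_i)-\tau_i)$ at the unit vector $m_i^{-1/2}1_{E_i}$. Put $\eta:=c/8$ and $\lambda:=3/\eta$, and let $j_0$ be the least integer with $e^{\eta j_0}\ge6$.

The operator $X$ will be block diagonal. If $\tau_i<j_0$, let $X1_{E_i}=1_{E_i}$. Otherwise, if $\tau_i\ge(2/c)\ln(1/\rho_i)$, let $X1_{E_i}=-c1_{E_i}$. In both cases $i$ contributes at least $m_i\ln(1/\rho_i)-j_0m_i$ to the trace.

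\emph{Classes.} For each remaining $i$, let $j\ge j_0$ be the integer part of $\tau_i$, and let $R_i$ be the power of $2$ with $e^{\eta j}\rho_i\le R_i<2e^{\eta j}\rho_i$. Then $R_i\le2\rho_i^{3/4}\le2s$. Choose $x_i\in E_i$. Consider the $27$ standard shifted dyadic grids
$$
\{2^{-l}([0,1)^3+z+(-1)^l\zeta):\ l\in\mathbb Z,\ z\in\mathbb Z^3\},\qquad\zeta\in\{0,\tfrac13,\tfrac23\}^3 .
$$
One of them has a cube $Q_i$ of side $R_i$ containing $B(x_i,R_i/3)$. Note that $\diam E_i\le R_i/6$. The indices with the same $j$ and the same grid form a \emph{class}.

Fix a class and let $\mathsf m$ be the sum of its $m_i$. With $\theta:=bs^{-\alpha}e^{-\alpha\eta j}$ we have $\theta R_i^\alpha/4\le m_i\le\theta R_i^\alpha$. By (P),
\begin{equation}\label{pack}
\textstyle\sum m_i\le C\theta r^\alpha\quad\text{if the $Q_i$ in the sum are disjoint and lie in a ball of radius }r .
\end{equation}

\emph{Layers.} Enumerate the class so that $R_i$ is non-decreasing. Write $p\prec i$ if $p$ comes before $i$ and $Q_p\subset Q_i$. This relation is transitive, and two distinct indices are either comparable or have disjoint cubes. Distribute the indices, in this order, among layers $1,2,\dots$. The index $i$ goes to the first layer in which the indices $p\prec i$ have $\sum m_p\le\lambda^2m_i$. Let $U_i$ be the union of the sets $E_p$, $p\prec i$, of the layer of $i$, and let $w_i:=\nu(U_i)\le\lambda^2m_i$.

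Take any set of indices from one layer whose cubes lie in a ball of radius $r$. Applying \eqref{pack} to its $\prec$-maximal elements, we see that for this set
\begin{equation}\label{dens}
\textstyle\sum m_i\le C(1+\lambda^2)\theta r^\alpha .
\end{equation}

Call $i$ \emph{poor} if $w_i<\lambda m_i$. The poor indices of layer $l$ have total mass at most $(1+\lambda)\sum'm_i$, where $\sum'$ runs over the maximal ones among them. The cubes of these maximal indices are disjoint. If $l\ge2$, each such $Q_i$ contains cubes of layer $l-1$ of total mass greater than $\lambda^2m_i$. So the poor mass of layer $l$ is at most $2/\lambda$ times the mass of layer $l-1$. If $l=1$, the cubes lie in $n$ balls of radius $5s$, and \eqref{pack} gives $\sum'm_i\le Cnbe^{-\alpha\eta j}$. Hence
\begin{equation}\label{weight}
\sum_i\frac{m_iw_i}{m_i+w_i}\ge\Big(1-\frac1\lambda\Big)\sum_{i\text{ not poor}}m_i\ge(1-\eta)\mathsf m-Cnbe^{-\alpha\eta j}.
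\end{equation}

\emph{Test vectors.} For $w_i>0$ define vectors of Helmert type,
$$
v_i:=\Big(\frac{m_iw_i}{m_i+w_i}\Big)^{1/2}\Big(\frac{1_{E_i}}{m_i}-\frac{1_{U_i}}{w_i}\Big).
$$
They have mean zero and are orthonormal, because $E_p\cup U_p\subset U_i$ whenever $p\prec i$ are in one layer. Let $\Gamma$ be the projection onto their span. Its kernel has a constant value $\Gamma_{ip}$ on $E_i\times E_p$, and
\begin{equation}\label{Gam}
\Gamma_{ii}m_i^2\ge\frac{m_iw_i}{m_i+w_i},\qquad\sum_{i,p}|\Gamma_{ip}|m_im_p\le\sum_i\|v_i\|_{L^1(\nu)}^2\le4\mathsf m .
\end{equation}
We claim that $\Gamma_{ip}\le0$ if $p\prec i$. For different layers $\Gamma_{ip}=0$. In one layer,
$$
\Gamma_{ip}=-\frac1{m_i+w_i}+\sum_{q\succ i}\Big(\frac1{w_q}-\frac1{m_q+w_q}\Big),
$$
where $q$ runs over that layer. These $q$ form a chain $q_1\prec q_2\prec\dots$ with $w_{q_1}\ge m_i+w_i$ and $w_{q_{l+1}}\ge m_{q_l}+w_{q_l}$. The sum is therefore at most $1/(m_i+w_i)$, which proves the claim.

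Put $G_{ip}:=\ln_+\big(1/\max\{|x_i-x_p|,R_i,R_p\}\big)$. By \eqref{ker} and \eqref{hyp}, $g_{ip}\ge G_{ip}-C$. If $Q_i\cap Q_p=\emptyset$, then $\max\{|x_i-x_p|,R_i,R_p\}\le6|x-y|$ for all $x\in E_i$, $y\in E_p$, so also $g_{ip}\le G_{ip}+C$. Together with the claim, this gives
$$
\Gamma_{ip}g_{ip}\le\Gamma_{ip}G_{ip}+C|\Gamma_{ip}|\qquad\text{for all }i\ne p .
$$
On the diagonal, \eqref{tau} gives $g_{ii}-1/m_i\le G_{ii}-(1-\eta)j+1$. Using \eqref{Gam}, we obtain
\begin{equation}\label{test}
\Tr\Gamma(K_L-1)\le\sum_iG[v_i]-(1-\eta)j\sum_i\frac{m_iw_i}{m_i+w_i}+C\mathsf m ,
\end{equation}
where $G[v]:=\sum_{p,q}G_{pq}\int_{E_p}v\,d\nu\int_{E_q}v\,d\nu$.

Since $v_i$ has mean zero, we may subtract $G_{ii}$ from all $G_{pq}$ when computing $G[v_i]$. For $p,q\prec i$ we have
$$
|G_{ip}-G_{ii}|\le C,\qquad G_{pq}-G_{ii}\le\ln_+\frac{R_i}{\max\{|x_p-x_q|,R_q\}} .
$$
Fix $p$. By \eqref{dens}, the indices $q$ of the layer with $\max\{|x_p-x_q|,R_q\}\le r$ have total mass at most $C\theta r^\alpha$. Hence
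$$
\sum_qm_q\ln_+\frac{R_i}{\max\{|x_p-x_q|,R_q\}}\le C\theta\int_0^{R_i}r^{\alpha}\,\frac{dr}r\le Cm_i ,
$$
and so $G[v_i]\le Cm_i+\frac{m_iw_i}{m_i+w_i}\cdot\frac{Cm_i}{w_i}\le Cm_i$.

On the span of the $1_{E_i}$ of our class, set $X:=1-(1+c)\Gamma$. Then $-c\le X\le1$. Since $\tau_i<j+1$ and $(1+c)(1-\eta)^2\ge1$, \eqref{weight} and \eqref{test} show that the class contributes at least
$$
\sum m_i\ln\frac1{\rho_i}-(j+1)\mathsf m+j\mathsf m-C\mathsf m-Cjnbe^{-\alpha\eta j}
$$
to $\Tr X(K_L-1)$. It remains to sum over $j$ and over the $27$ grids.
\end{proof}

The next result improves the trivial estimate $n_+(K_L)\le\int L\,d\nu$ by a logarithmic term. No relation between $L$ and $\nu$ is assumed.

\begin{proposition}\label{core}
Suppose that $\Sigma$ is covered by $n$ balls of radius $1$. Let $0<b\le1$, and let $R\ge0$ be a trace class operator on $L^2(\nu)$. Then
$$
n_+(K_L+R)\le\int\Big(L-\frac1\alpha\ln(1+bL)\Big)d\nu+C\big(\|\nu\|+nb+\Tr R\big).
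$$
\end{proposition}

\begin{proof}
Let $K:=K_L+R$, and let $P$ be its spectral projection for $(1,\infty)$. Put $\Phi:=\alpha^{-1}\ln(1+bL)$ and $Z:=\|\nu\|+nb+\Tr R$. We have
$$
n_+(K)=\Tr K-\mathcal S-\mathcal H,\qquad\mathcal S:=\Tr(K-1)_+,\quad\mathcal H:=\Tr K(1-P).
$$
So it is enough to prove that
\begin{equation}\label{goal}
\int\Phi\,d\nu\le\mathcal S+\mathcal H+CZ .
\end{equation}
Below, $k_0$ is a sufficiently large integer depending only on $\alpha$, and $k\ge k_0$.

\emph{Step 1: blocks.} Apply to the standard dyadic grid a translation uniformly distributed in $[0,1)^3$, a uniformly distributed rotation, and a dilation by $2^{-u}$ with $u$ uniform in $[0,1)$. For each $k$ choose $l_k$ uniformly in $\{2^k,\dots,2^{k+1}-1\}$. All choices are independent. Then $t_k:=(u+l_k)\ln2$ is uniformly distributed in $[2^k\ln2,2^{k+1}\ln2)$.

A \emph{block of level $k$} is a non-empty set $F=Q\cap\{x\in\Sigma:L(x)\ge t_k\}$, where $Q$ is a cube of the grid of side $e^{-t_k}$. We write $k(F)$ for its level, and regard blocks of different levels as different even if they coincide as sets. There are finitely many blocks. They form a forest under inclusion, the descendants of a block having higher levels. Put
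$$
K_*[f]:=\sum_F2^{k(F)}\langle f,1_F\rangle^2 .
$$
Given $t_k$, the expected counting measure of the cubes of side $e^{-t_k}$ is $\mathfrak m_{t_k}$. So the expectation of $K_*$ is at most $K_L/\ln2\le2K$. We fix a realization for which
\begin{equation}\label{Hstar}
\mathcal H_*:=\Tr K_*(1-P)\le2\mathcal H .
\end{equation}

For a block of level $k$ let $F^\bullet:=F\cap\{L<t_{k+1}\}$. These sets partition $\{L\ge t_{k_0}\}$, and $\Phi\le C$ elsewhere. Moreover,
\begin{equation}\label{top}
L<3\cdot2^k\quad\text{and}\quad\Phi\le k/\alpha\qquad\text{on }F^\bullet .
\end{equation}

\emph{Step 2: selection.} Call a block $F$ of level $k$ \emph{heavy} if $\nu(F)>100\cdot2^{-k}$. We select blocks, starting from the highest level. Let $F^\circ$ be $F$ with all its selected descendants removed, and select $F$ if it is heavy or if $\nu(F^\circ)\ge2^{-k}/12$. Then $F^\bullet\subset F^\circ$. The sets $F^\circ$ of the selected blocks are pairwise disjoint, and every selected block has $\nu(F)\ge2^{-k}/12$.

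Suppose $F$ is not heavy, and let $F'$ run over its maximal selected descendants. Since $1_{F^\circ}=1_F-\sum1_{F'}$, the Cauchy-Schwarz inequality gives
\begin{align*}
\langle f,1_{F^\circ}\rangle^2&\le2\langle f,1_F\rangle^2+2\nu(F)\sum_{F'}\frac{\langle f,1_{F'}\rangle^2}{\nu(F')}\\
&\le2\langle f,1_F\rangle^2+2400\cdot2^{-k}\sum_{F'}2^{k(F')}\langle f,1_{F'}\rangle^2 .
\end{align*}
A block occurs as an $F'$ for at most one $F$ of a given level, and for at most one selected $F$. Hence, with $C_*:=2402$,
\begin{align}
\sum_{F\text{ not heavy},\ k(F)=k}\langle f,1_{F^\circ}\rangle^2&\le C_*2^{-k}K_*[f],\label{dom1}\\
\sum_{F\text{ selected, not heavy}}2^{k(F)}\langle f,1_{F^\circ}\rangle^2&\le C_*K_*[f].\label{dom2}
\end{align}

Put $D_k:=(3/2)^k$. If $F$ has a heavy ancestor, let $J(F)$ be the highest level of such an ancestor and put $D(F):=D_{J(F)}$. Otherwise put $D(F):=0$. Call $F$ \emph{regular} if it is selected, is not heavy, and $k(F)\ge D(F)$. Let $Y$ be the union of the sets $F^\circ$ of the regular blocks. We now estimate $\int_{F^\bullet}\Phi\,d\nu$ for three types of blocks.

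\emph{Step 3: blocks that are not selected.} Let $F$ be such a block, of level $k$. Put $E:=F^\bullet$ and $r_E:=\Tr(1_ER1_E)$. By \eqref{ker} and \eqref{top},
$$
\|P1_E\|^2\le K[1_E]\le\nu(E)\big(3\cdot2^k\nu(E)+r_E\big).
$$
Also $\nu(E)=\langle1_E,(1-P)1_{F^\circ}\rangle+\langle P1_E,1_{F^\circ}\rangle$. Therefore
$$
\nu(E)\le2\|(1-P)1_{F^\circ}\|^2+2\nu(F^\circ)\big(3\cdot2^k\nu(E)+r_E\big).
$$
As $\nu(F^\circ)<2^{-k}/12$, this implies $\nu(E)\le4\|(1-P)1_{F^\circ}\|^2+2^{-k}r_E$. Now \eqref{top} and \eqref{dom1} give
\begin{equation}\label{step3}
\sum_{F\text{ not selected}}\int_{F^\bullet}\Phi\,d\nu\le\sum_{k\ge k_0}\frac k\alpha\,2^{-k}\big(4C_*\mathcal H_*+\Tr R\big)\le\frac14\mathcal H_*+C\Tr R .
\end{equation}

\emph{Step 4: selected blocks that are not regular.} For such a block $F$, the set $F^\bullet$ does not meet $Y$. It lies in a heavy block $H$ with $\Phi\le D_{k(H)}/\alpha$ on $F^\bullet$. Indeed, take $H=F$ if $F$ is heavy, and the ancestor of level $J(F)$ otherwise. So the total contribution of these blocks is at most
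\begin{equation}\label{heavysum}
\frac1\alpha\sum_{H\text{ heavy}}D_{k(H)}\,\nu(H\setminus Y).
\end{equation}

Consider first the heavy blocks with $\nu(H\setminus Y)\ge4\cdot2^{-k}$, where $k=k(H)$. Let $\Pi_H$ be the projection onto $1_{H\setminus Y}$. By \eqref{ker}, $g\ge t_k-3\ge2^{k-1}$ on $H\times H$. Hence
$$
\Tr\Pi_H(K-1)\ge2^{k-1}\nu(H\setminus Y)-1\ge2^{k-2}\nu(H\setminus Y).
$$
Let $\Theta:=\sum_H\frac4\alpha(3/4)^{k(H)}\Pi_H$, the sum being over these blocks. Blocks of one level are disjoint and $k_0$ is large, so $0\le\Theta\le1_{\Sigma\setminus Y}$. Thus their part of \eqref{heavysum} is at most $\Tr\Theta(K-1)\le\Tr1_{\Sigma\setminus Y}(K-1)_+$.

For the other heavy blocks, $\nu(H\setminus Y)\le\frac1{24}\nu(H\cap Y)$. Since $H$ is selected, $H\cap Y$ is the union of the sets $F^\circ$ of its regular descendants. For a given $F$, the sum of $D_{k(H)}$ over its heavy ancestors is at most $3D(F)$. Altogether,
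\begin{equation}\label{step4}
\sum_{\substack{F\text{ selected,}\\ \text{not regular}}}\int_{F^\bullet}\Phi\,d\nu\le\Tr1_{\Sigma\setminus Y}(K-1)_++\frac1{8\alpha}\sum_{F\text{ regular}}D(F)\nu(F^\circ).
\end{equation}

\emph{Step 5: regular blocks.} For a regular block of level $k$, the mass $m:=\nu(F^\circ)$ lies between $2^{-k}/12$ and $100\cdot2^{-k}\le1$. By \eqref{top},
\begin{equation}\label{phim}
\Phi\le\alpha^{-1}\ln(1+300\,b/m)\qquad\text{on }F^\bullet .
\end{equation}
We apply Lemma \ref{cells}, with $c:=1/(48C_*)$, to several families of the sets $F^\circ$. We write $\rho$ for the radius assigned to $F^\circ$ in that lemma.

The first family consists of the regular blocks with no heavy ancestor and with $m\le b$. We use $s=1$ and the given $n$ and $b$, so that $\ln(1/\rho)=\alpha^{-1}\ln(b/m)$. The blocks with no heavy ancestor and $m>b$ are left out. For them $\Phi\le C$ on $F^\bullet$ and $D(F)=0$.

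For each $J$, another family consists of the regular blocks with $J(F)=J$. We use $s=e^{-D_J/(4\alpha)}$, and $b_J:=4^{-J}$ in place of $b$. The number $n_J$ of heavy blocks of level $J$ is at most $2^J\|\nu\|$, and each has diameter at most $\sqrt3e^{-t_J}\le s$. So the family is covered by $n_J$ balls of radius $s$, and $\sum_Jn_Jb_J\le\|\nu\|$. Since $k\ge D_J$, we have $m/b_J\le100\cdot4^J2^{-D_J}\le e^{-D_J/4}$, that is, $\rho\le s^2$. Further,
$$
\ln\frac1\rho=\frac1\alpha\Big(\ln\frac1m+\frac{D_J}4-J\ln4\Big)\ge\frac1\alpha\ln\frac1m+\frac{D_J}{8\alpha}.
$$

In every family $\ln(1/\rho)\le2k/\alpha\le t_k-1$. Since $\diam F\le\sqrt3e^{-t_k}$ and $L\ge t_k$ on $F$, all of \eqref{hyp} holds. By \eqref{phim}, in every family we also have $\Phi+D(F)/(8\alpha)\le\ln(1/\rho)+C$ on $F^\bullet$, and $D(F)/(8\alpha)\le\ln(1/\rho)$.

Let $X$ be the sum of the operators given by the lemma, and let $\Pi$ be the projection onto the span of the $1_{F^\circ}$ of all regular blocks. Then $-c\Pi\le X\le\Pi\le1_Y$ and
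$$
\sum_{F\text{ regular}}\Big(\int_{F^\bullet}\Phi\,d\nu+\frac{D(F)}{8\alpha}\nu(F^\circ)\Big)\le\Tr X(K_L-1)+CZ .
$$
We have $K_L-1=(K-1)_+-(1-K)_+-R$ and $(1-K)_+\le1-P$. By \eqref{dom2}, $\Pi\le12C_*K_*$. Therefore
\begin{equation}\label{step5}
\begin{split}
\Tr X(K_L-1)&\le\Tr1_Y(K-1)_++c\Tr\Pi(1-P)+c\Tr R\\
&\le\Tr1_Y(K-1)_++\tfrac14\mathcal H_*+\Tr R .
\end{split}
\end{equation}

Adding the results of Steps 3--5, we get $\int\Phi\,d\nu\le\mathcal S+\frac12\mathcal H_*+CZ$. By \eqref{Hstar}, this proves \eqref{goal}.
\end{proof}

We now pass to Schr\"odinger forms on the unit sphere $\Sp\subset\R^3$.

\begin{theorem}\label{sphere}
Let $\Sigma\subset\Sp$ satisfy {\rm(P)}, let $\nu$ be a measure on $\Sigma$ with $\|\nu\|\le a$, $a>0$, and let $\ell:\Sigma\to[0,\infty]$ be a Borel function such that
\begin{equation}\label{growth}
\nu(B(x,r))\le a\,e^{\alpha\ell(x)}r^\alpha\qquad\text{for all }x\in\Sigma,\ r>0 .
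\end{equation}
Then the index of the form $\frac1{2\pi}\int_{\Sp}|\nabla u|^2-\int u^2d\nu$ on Lipschitz functions is at most $1+\int\ell\,d\nu+Ca$.
\end{theorem}

\begin{proof}
We may assume that $\int\ell\,d\nu<\infty$. Let $\mathcal L$ be a finite dimensional subspace on which the form is negative definite. It stays so if $\Sigma$ and $\nu$ are restricted to $\{\ell\le T\}$ with $T$ large. So we may assume that $\ell$ is bounded, and then $\nu$ has finite logarithmic energy.

Let $u\in\mathcal L\setminus\{0\}$ satisfy $\int u\,d\nu=0$, and put $q:=u\nu$. The Green function of the sphere is $\frac1{2\pi}\ln\frac1{|x-y|}$ up to an additive constant. Hence $(\int u\,dq)^2\le I(q)\cdot\frac1{2\pi}\int|\nabla u|^2$, and it follows that
\begin{equation}\label{BS}
I(q)>\int u^2\,d\nu .
\end{equation}

Put $b:=\min\{a,1\}$ and dilate $\R^3$ by the factor $\frac12\max\{a,1\}^{1/\alpha}$. This does not affect \eqref{BS}. Now $\Sigma$ splits into $n$ Borel sets, each contained in a closed ball of radius $1$. Here $n=1$ if $a\le1$, and $n\le Ca$ by (P) if $a>1$. In both cases $n\le1+Ca$ and $nb\le Ca$. Let $z(x)$ be the centre of the ball assigned to $x$. Let $\mathcal L_0$ consist of the $u\in\mathcal L$ whose $\nu$-integral over each of the $n$ sets vanishes. Then $\dim\mathcal L\le\dim\mathcal L_0+n$. We take $u\in\mathcal L_0$ and estimate the right-hand side of \eqref{rep}.

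\emph{Large cubes.} Since $q(Q)=\int(1_Q(x)-1_Q(z(x)))\,dq(x)$, the part $t<0$ of \eqref{rep} coincides on $\mathcal L_0$ with a non-negative form $R_1$ on $L^2(\nu)$ whose trace is
$$
\int\int_{-\infty}^02\big(1-\chi(e^t|x-z(x)|)\big)\,dt\,d\nu(x)\le2\sqrt3\,a .
$$

\emph{Small cubes.} Let $L_0\ge0$ be a constant to be chosen, and put
$$
L:=\ell+\frac1\alpha\ln(1+b\ell)+L_0,\qquad\beta:=4^\alpha be^{\alpha(\ell-L)}=\frac{4^\alpha e^{-\alpha L_0}\,b}{1+b\ell}.
$$
After the dilation, \eqref{growth} shows that a cube $Q$ of side $e^{-t}$ containing $x\in\Sigma$ satisfies
\begin{equation}\label{small}
\nu(Q)\le\beta(x)e^{-\alpha(t-L(x))}.
\end{equation}
For $t\ge0$ write $Q^+:=Q\cap\{L\ge t\}$ and $Q^-:=Q\cap\{L<t\}$. Put $w:=\beta e^{-\alpha(t-L)/2}$ and
$$
\varepsilon_t(Q):=\int_{Q^-}w^{-1}d\nu,\qquad\Psi_t(Q):=\int_{Q^-}wu^2\,d\nu .
$$
By \eqref{small},
\begin{equation}\label{eps}
\varepsilon_t(Q)\nu(Q)\le\int_{Q^-}e^{-\alpha(t-L)/2}d\nu ,
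\end{equation}
and in particular $\varepsilon_t(Q)\le1$. Since $q(Q^-)^2\le\varepsilon_t(Q)\Psi_t(Q)$, we get
$$
q(Q)^2\le q(Q^+)^2+\varepsilon_t(Q)\,q(Q^+)^2+2\Psi_t(Q).
$$
Integrate this with respect to $d\mathfrak m_t\,dt$ over $t\ge0$. The first term gives $K_L[u]$. The second gives a non-negative form $R_2$, whose trace is at most $2a/\alpha$ by \eqref{eps}. The third gives $\int\delta u^2d\nu$ with $\delta:=4\beta/\alpha$. Choose $L_0=L_0(\alpha)$ so that $\delta\le\frac12b/(1+b\ell)$. Then \eqref{BS} yields
$$
(K_L+R_1+R_2)[u]>\int(1-\delta)u^2\,d\nu,\qquad u\in\mathcal L_0\setminus\{0\}.
$$

Put $\nu':=(1-\delta)^{-1}\nu\le(1+2\delta)\nu\le2\nu$ and $f:=(1-\delta)u$. Then $f\nu'=q$ and $\int f^2d\nu'=\int(1-\delta)u^2d\nu$. Consider the operators on $L^2(\nu')$ with the same kernels as $K_L$ and $R_1+R_2$. Their sum has at least $\dim\mathcal L_0$ eigenvalues greater than $1$, and the second has trace at most $Ca$. We apply Proposition \ref{core} to $\nu'$. Since $L\ge\ell$ and $2\delta\ell\le1$, it gives
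$$
\dim\mathcal L_0\le\int(\ell+L_0)\,d\nu'+Ca\le\int\ell\,d\nu+Ca .\qedhere
$$
\end{proof}

\section{Two dimensional Schr\"odinger operators with potentials generated by a Radon measure}\label{s3}

\subsection{Statement and proof of the main result}
Let $\mu$ be a Radon measure on $\R^2$ whose support has more than one point. Assume that $\mu$ is Ahlfors regular of dimension $\alpha\in(0,2]$, that is,
\begin{equation}\label{Ahl}
\varkappa_0r^\alpha\le\mu(B(x,r))\le\varkappa_1r^\alpha,\qquad x\in\supp\mu,\quad0<r\le\diam\supp\mu .
\end{equation}
Then $\mu(B(x,r))\le Cr^\alpha$ for all $x\in\R^2$ and $r>0$. In this section the constants $C$ depend only on $\alpha,\varkappa_0,\varkappa_1$. For $0\le V\in L^1(\mu)$, let $\|V\|_1:=\int V\,d\mu$. Let $V^*$ be the non-increasing rearrangement of $V$ with respect to $\mu$, a function on $(0,\infty)$, and let
$$
MV(x):=\sup_{r>0}\,r^{-\alpha}\int_{B(x,r)}V\,d\mu .
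$$

\begin{theorem}\label{main}
For every non-zero $V\in L^1(\mu)$, $V\ge0$,
\begin{equation}\label{main1}
N_-(\mathcal E_{V\mu})\le1+\frac1{2\pi\alpha}\int V\ln_+\frac{MV}{\|V\|_1}\,d\mu+\frac1\pi\int V\ln_+|x|\,d\mu+C\|V\|_1 .
\end{equation}
Consequently,
\begin{equation}\label{main2}
N_-(\mathcal E_{V\mu})\le1+\frac1{2\pi\alpha}\int_0^1V^*(s)\ln\frac1s\,ds+\frac1\pi\int V\ln_+|x|\,d\mu+C\|V\|_1 .
\end{equation}
\end{theorem}

\begin{remark}
Both right-hand sides, less $1$, are homogeneous of degree one in $V$, so the estimates are semi-classical. The case $\alpha=2$ includes the Lebesgue measure, the case $\alpha=1$ includes $\delta$-interactions on Lipschitz graphs, and non-integer $\alpha$ correspond to fractal supports. The two explicit constants do not depend on $\varkappa_0$ or $\varkappa_1$.
\end{remark}

\begin{proof}
Put $\langle x\rangle:=(1+|x|^2)^{1/2}$, and let $p:\R^2\to\Sp$ be the inverse stereographic projection, so that
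$$
|p(x)-p(y)|=\frac{2|x-y|}{\langle x\rangle\langle y\rangle}.
$$
The map $p$ preserves the Dirichlet integral. The set $\Sigma:=p(\supp\mu)$ satisfies (P) by Lemma \ref{app}. Let $\nu$ be the image of $\frac1{2\pi}V\mu$ under $p$, and let $a:=\|V\|_1/(2\pi)$.

If $r\le1/\langle x\rangle$, then by \eqref{incl} the preimage of $B(p(x),r)$ lies in $B(x,r\langle x\rangle^2)$. Hence $\nu(B(p(x),r))\le\frac1{2\pi}MV(x)\langle x\rangle^{2\alpha}r^\alpha$. If $r>1/\langle x\rangle$, then $\nu(B(p(x),r))\le a\le a\langle x\rangle^\alpha r^\alpha$. So \eqref{growth} holds with
$$
\ell(p(x)):=2\ln\langle x\rangle+\frac1\alpha\ln_+\frac{MV(x)}{\|V\|_1}.
$$
Theorem \ref{sphere} now gives \eqref{main1}, because $\ln\langle x\rangle\le\ln_+|x|+1$.

The Vitali covering lemma and the upper bound for $\mu$ give $\mu\{MV>t\}\le C\|V\|_1/t$. Thus $(MV)^*(s)\le C\|V\|_1/s$. By the Hardy-Littlewood rearrangement inequality,
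\begin{equation}\label{HL}
\int V\ln_+\frac{MV}{\|V\|_1}\,d\mu\le\int_0^\infty V^*(s)\ln_+\frac Cs\,ds\le\int_0^1V^*(s)\ln\frac1s\,ds+C\|V\|_1 .
\end{equation}
This proves \eqref{main2}.
\end{proof}

\subsection{Optimality of the estimate}
Each of the two logarithmic terms in \eqref{main2} is attained in the limit, for every number of eigenvalues.

\begin{theorem}\label{opt}
Let $n\in\mathbb N$ and $\delta>0$.

{\rm(i)} There is a bounded compactly supported $V\ge0$ with $N_-(\mathcal E_{V\mu})\ge n+1$ and
$$
\frac1{2\pi\alpha}\int_0^1V^*(s)\ln\frac1s\,ds\le n+\delta,\qquad\int V(1+\ln_+|x|)\,d\mu\le\delta .
$$

{\rm(ii)} If $\supp\mu$ is unbounded, there is a compactly supported $V\ge0$ with $N_-(\mathcal E_{V\mu})\ge n+1$ and
$$
\frac1\pi\int V\ln_+|x|\,d\mu\le n+\delta,\qquad\|V\|_1+\sup V\le\delta .
$$
\end{theorem}

\begin{proof}
In each case $V=V_0+\dots+V_n$. We find compactly supported Lipschitz functions $u_0,\dots,u_n$, no two of which are non-zero at the same point, with $\mathcal E_{V_i\mu}[u_i]<0$. This implies $N_-(\mathcal E_{V\mu})\ge n+1$. Let $\gamma>0$ be small, and let $V_0:=\gamma1_{B_0}$, where $B_0$ is a disc centred in $\supp\mu$. Recall that in the plane one can cut a function off near a point, or near infinity, at an arbitrarily small cost in the Dirichlet integral.

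(i) Choose $B_0$ and distinct points $x_1,\dots,x_n\in\supp\mu$ outside $\overline{B_0}$. There is a $u_0$, equal to $1$ on $B_0$ and vanishing on disjoint discs $B(x_i,d)$, with $\mathcal E_{V_0\mu}[u_0]<0$. For $0<\epsilon<d$ put
$$
u_i:=\min\Big\{1,\frac{\ln_+(d/|x-x_i|)}{\ln(d/\epsilon)}\Big\},\qquad V_i:=\frac{2\pi(1+\gamma)}{\ln(d/\epsilon)}\cdot\frac{1_{B(x_i,\epsilon)}}{\mu(B(x_i,\epsilon))}.
$$
Then $\int|\nabla u_i|^2=2\pi/\ln(d/\epsilon)<\int V_iu_i^2\,d\mu$. As $\epsilon\to0$, we have $\|V_i\|_1\to0$, and $\int_0^1V_i^*(s)\ln\frac1s\,ds\to2\pi\alpha(1+\gamma)$ by \eqref{Ahl}. The latter functional is subadditive in $V$, so (i) follows on taking $\gamma$ and then $\epsilon$ small.

(ii) Choose any $u_0$ with $\mathcal E_{V_0\mu}[u_0]<0$. Suppose that $u_0,\dots,u_{i-1}$ are supported in $B(0,\varrho)$, $\varrho\ge1$. Take $x_i\in\supp\mu$ with $|x_i|$ large and put $T:=\ln(|x_i|/\varrho-1)$. Let $\phi$ be continuous, equal to $0$ on $(-\infty,-T]$, equal to $1$ on $[T,\infty)$, and linear in between. The function
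$$
\phi\Big(\ln\frac{|x|}{|x-x_i|}\Big)
$$
vanishes on $B(0,\varrho)$ and equals $1$ on $B(x_i,1)$. By conformal invariance its Dirichlet integral is $\pi/T$. Cutting it off near infinity, we get $u_i$ with $\mathcal E_{V_i\mu}[u_i]<0$, where
$$
V_i:=\frac{\pi(1+\gamma)}T\cdot\frac{1_{B(x_i,1)}}{\mu(B(x_i,1))}.
$$
As $|x_i|\to\infty$, we have $\|V_i\|_1+\sup V_i\to0$ and $\frac1\pi\int V_i\ln_+|x|\,d\mu\to1+\gamma$.
\end{proof}

\begin{corollary}\label{cor}
Let $\mu$ be the Lebesgue measure, and let $c_1,c_2,d_1,d_2\ge0$.

{\rm(a)} There is a $c_3$ such that \eqref{KMW} holds for all $V\ge0$ if and only if
$$
c_1\ge\frac1{2\pi}\quad\text{and}\quad c_2\ge\frac1\pi .
$$

{\rm(b)} There is a $d_3$ such that \eqref{CKMW} holds for all $V\ge0$ with finite right-hand integrals if and only if
$$
d_2\ge\frac1\pi\quad\text{and}\quad d_1\ge d_2+\frac1{2\pi}.
$$
In particular, the conjecture \eqref{CKMW}--\eqref{values} is false.
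\end{corollary}

\begin{proof}
Since $V_*(r)=V^*(\pi r^2)$,
$$
0\le\int_{\R^2}V_*(|x|)\ln_+\frac1{|x|}\,dx-\frac12\int_0^1V^*(s)\ln\frac1s\,ds\le\|V\|_1 .
$$
So \eqref{intro} follows from \eqref{main2} with $\alpha=2$, and (a) follows from \eqref{intro} and Theorem \ref{opt}.

The conditions in (b) are sufficient by \eqref{intro} and the inequality
$$
\int V\ln|x|\,dx\ge\int V\ln_+|x|\,dx-\int V_*(|x|)\ln_+\frac1{|x|}\,dx .
$$
Theorem \ref{opt}(ii) shows that $d_2\ge1/\pi$ is necessary. Finally, take the potential from the proof of Theorem \ref{opt}(i) with $n=1$ and $x_1=0$. As $\epsilon\to0$ and then $\gamma\to0$, the three integrals in \eqref{CKMW} tend to $2\pi$, $-2\pi$ and $0$. Hence $2\le1+2\pi(d_1-d_2)$.
\end{proof}

\begin{remark}
Two wells are enough to refute \eqref{values}. For the potentials in Theorem \ref{opt}(ii) with $n=1$ there are at least two eigenvalues, while the conjectured bound is close to $3/2$. The weight constant is twice the one in \eqref{radial} for a simple reason. The condenser formed by two unit discs at a large distance $D$ has capacity about $\pi/\ln D$, whereas the one formed by concentric circles of radii $1$ and $D$ has capacity $2\pi/\ln D$.
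\end{remark}

\section{Two dimensional Schr\"odinger operators on a strip}\label{s4}

Let $S:=\R\times(0,h)$ and $0\le V\in L^1(S)$. The operator $-\Delta-V$ with Neumann boundary conditions corresponds to the form
$$
\mathcal E^N_{V,S}[u]:=\int_S\big(|\nabla u|^2-Vu^2\big)\,dx,\qquad u\in C_0^\infty(\R^2)|_S .
$$
Estimates for its index were obtained in \cite{GN} and \cite[Chapter 4]{Kar}. In the following one, $V^*$ is taken with respect to the Lebesgue measure.

\begin{theorem}\label{strip}
There is a constant $C=C(h)$ such that
$$
N_-(\mathcal E^N_{V,S})\le1+\frac1h\int_SV(x)|x_1|\,dx+\frac1{2\pi}\int_0^1V^*(s)\ln\frac1s\,ds+C\int_SV\,dx .
$$
\end{theorem}

\begin{proof}
We may assume that $V\ne0$. Extend $u$ and $V$ by even reflection to the cylinder $\R\times(\R/2h\mathbb Z)$, which doubles the form. The map $x\mapsto p(e^{\pi(x_1+ix_2)/h})$ sends the cylinder conformally onto the sphere without its poles, and multiplies lengths by $\pi/(h\cosh(\pi x_1/h))$. Let $\Sigma$ be its image, which satisfies (P) with $\alpha=2$. Let $\nu$ be the image of $\frac1{2\pi}V\,dx$ on the cylinder, and let $a:=\|\nu\|=\|V\|_1/\pi$, where $\|V\|_1:=\int_SV\,dx$.

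Let $x\in\overline S$ and $\Lambda:=e^{\pi|x_1|/h}$. For a small absolute constant $c$ and $r\le c/\Lambda$, the ball of radius $r$ about the image of $x$ comes from a subset of a disc about $x$ of radius $C\Lambda r\le h$. Its $\nu$-measure is therefore at most $C\Lambda^2r^2MV(x)$. Here $M$ is taken with $\alpha=2$ and the Lebesgue measure, and $V$ is extended by zero outside $S$. For $r>c/\Lambda$ the measure is at most $a\le Ca\Lambda^2r^2$. So \eqref{growth} holds with
$$
\ell:=\frac{\pi|x_1|}h+\frac12\ln_+\frac{MV(x)}{\|V\|_1}+C
$$
at the images of $x$ and of its reflection. Since $\int\ell\,d\nu=\frac1\pi\int_SV\ell\,dx$, the result follows from Theorem \ref{sphere} and \eqref{HL}.
\end{proof}

\begin{remark}
Both explicit constants are again optimal, by the construction of Theorem \ref{opt}. For $\frac1{2\pi}$, use half-discs of radius $\epsilon$ centred on $\partial S$, for which $\int_S|\nabla u_i|^2=\pi/\ln(d/\epsilon)$. For $\frac1h$, use wells $(D,D+1)\times(0,h)$ and piecewise linear functions of $x_1$, for which $\int_S|\nabla u_i|^2=(1+o(1))h/D$ as $D\to\infty$.
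\end{remark}

\appendix
\section{Appendix: the packing property on the sphere}

\begin{lemma}\label{app}
If $\mu$ satisfies \eqref{Ahl}, then $p(\supp\mu)$ satisfies {\rm(P)} with $\varkappa$ depending only on $\alpha,\varkappa_0,\varkappa_1$.
\end{lemma}

\begin{proof}
Let $A(x,r):=p^{-1}(B(p(x),r))$. Suppose $r\le1/\langle x\rangle$. If $y\in A(x,r)$, then $|x-y|<\langle y\rangle/2$, so $\frac23\langle x\rangle\le\langle y\rangle\le2\langle x\rangle$. If $|x-y|<\langle x\rangle/4$, then $\langle y\rangle\ge\frac34\langle x\rangle$. It follows that
\begin{equation}\label{incl}
B\big(x,\tfrac14r\langle x\rangle^2\big)\subset A(x,r)\subset B\big(x,r\langle x\rangle^2\big),\qquad r\le1/\langle x\rangle .
\end{equation}

Put $\sigma:=\langle y\rangle^{-2\alpha}\mu$. We claim that $\sigma(A(x,r))\le Cr^\alpha$ for all $x$ and $r$. For $r\le1/\langle x\rangle$ this follows from \eqref{incl}. The distance from $p(y)$ to the north pole is $2/\langle y\rangle$. So for $r>1/\langle x\rangle$ we have $A(x,r)\subset\{\langle y\rangle>2/(3r)\}$, and the claim follows by summing over dyadic annuli.

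Now let $B(p(x_i),r_i)$, $x_i\in\supp\mu$, be disjoint balls inside a ball of radius $s$. Then $r_i\le s$, and we may assume that there are at least two balls. At most one of them contains the north pole. For each of the others $r_i/2\le1/\langle x_i\rangle$, so $A(x_i,r_i/2)$ contains the disc $B(x_i,r_i\langle x_i\rangle^2/8)$. The radius of this disc does not exceed $\diam\supp\mu$, since the disc misses the other centres. By \eqref{Ahl}, $r_i^\alpha\le C\sigma(A(x_i,r_i/2))$. Hence
$$
\sum_ir_i^\alpha\le s^\alpha+C\sigma(A(x_1,2s))\le Cs^\alpha .\qedhere
$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar} V. Bargmann, On the number of bound states in a central field of force, {\it Proc. Nat. Acad. Sci. USA} \textbf{38} (1952), 961--966.
\bibitem{BL} M.Sh. Birman and A. Laptev, The negative discrete spectrum of a two-dimensional Schr\"odinger operator, {\it Comm. Pure Appl. Math.} \textbf{49} (1996), 967--997.
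\bibitem{CKMW} K. Chadan, N.N. Khuri, A. Martin and T.T. Wu, Bound states in one and two spatial dimensions, {\it J. Math. Phys.} \textbf{44} (2003), 406--422.
\bibitem{Ci} A. Cianchi, Moser-Trudinger trace inequalities, {\it Adv. Math.} \textbf{217} (2008), 2005--2044.
\bibitem{Cw} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, {\it Ann. of Math.} \textbf{106} (1977), 93--100.
\bibitem{FL} R.L. Frank and A. Laptev, Bound on the number of negative eigenvalues of two-dimensional Schr\"odinger operators on domains, {\it St. Petersburg Math. J.} \textbf{30} (2019), 573--589.
\bibitem{GN} A. Grigor'yan and N. Nadirashvili, Negative eigenvalues of two-dimensional Schr\"odinger operators, {\it Arch. Rational Mech. Anal.} \textbf{217} (2015), 975--1028.
\bibitem{HLT} D. Hundertmark, E.H. Lieb and L.E. Thomas, A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator, {\it Adv. Theor. Math. Phys.} \textbf{2} (1998), 719--731.
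\bibitem{Kar} M. Karuhanga, {\em Estimates for the number of eigenvalues of two dimensional Schr\"odinger operators lying below the essential spectrum}, PhD thesis, King's College London, 2016, arXiv:1609.08098.
\bibitem{KS} M. Karuhanga and E. Shargorodsky, On negative eigenvalues of two-dimensional Schr\"odinger operators with singular potentials, {\it J. Math. Phys.} \textbf{61} (2020), 051509.
\bibitem{KMW} N.N. Khuri, A. Martin and T.T. Wu, Bound states in $n$ dimensions (especially $n=1$ and $n=2$), {\it Few-Body Syst.} \textbf{31} (2002), 83--89.
\bibitem{LS} A. Laptev and M. Solomyak, On spectral estimates for two-dimensional Schr\"odinger operators, {\it J. Spectr. Theory} \textbf{3} (2013), 505--515.
\bibitem{MV} S. Molchanov and B. Vainberg, On negative eigenvalues of low-dimensional Schr\"odinger operators, arXiv:1105.0937.
\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger, {\it Indiana Univ. Math. J.} \textbf{20} (1971), 1077--1092.
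\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, The $Tb$-theorem on non-homogeneous spaces, {\it Acta Math.} \textbf{190} (2003), 151--239.
\bibitem{NR} M. Nursultanov and G. Rozenblum, Negative eigenvalue estimates for polyharmonic Schr\"odinger operators with measure-potentials: the subcritical case, arXiv:2607.20098.
\bibitem{RS} G. Rozenblum and E. Shargorodsky, Eigenvalue asymptotics for weighted polyharmonic operator with a singular measure in the critical case, {\it Funct. Anal. Appl.} \textbf{55} (2021), 170--173.
\bibitem{Ru} M. Rumin, Balanced distribution-energy inequalities and related entropy bounds, {\it Duke Math. J.} \textbf{160} (2011), 567--597.
\bibitem{Sh} E. Shargorodsky, On negative eigenvalues of two-dimensional Schr\"odinger operators, {\it Proc. London Math. Soc.} \textbf{108} (2014), 441--483.
\bibitem{Sol} M. Solomyak, Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"odinger operator, {\it Israel J. Math.} \textbf{86} (1994), 253--275.
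\end{thebibliography}

\end{document}
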